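\documentclass[11pt, letterpaper]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Analysis of Adversarially-Robust Gossip for\\ Approximate Median, Quantile and Mean Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the theorem of Haeupler, Kaufmann, Ravi and Schaller that gossip computes an approximate median in an optimal number of rounds, even if an adaptive adversary corrupts the messages of a small fraction of the nodes in every round.

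The proof bounds the fraction of nodes with too small a value by one explicit sequence. A single application of convexity shows that this sequence absorbs both the adversary and the sampling error, and Chebyshev's inequality is the only concentration bound needed. The admissible accuracy improves from $n^{-0.0019}$ to $n^{-c}$ for every constant $c<1/2$.

The same authors' theorems on quantiles and means follow as well, because each node can randomize its own input so that the desired aggregate becomes a median. Both then tolerate a corruption level linear in the accuracy, and the mean is computed as fast as the median.
\end{abstract}

\section{Introduction}

In a gossip algorithm, $n$ nodes compute a function of their inputs by exchanging short messages with random partners. Kempe, Dobra and Gehrke~\cite{KDG03} showed how to compute averages and quantiles in this way. Haeupler, Mohapatra and Su~\cite{HMS18} obtained optimal quantile algorithms from a tournament in which each node repeatedly adopts the median of three sampled values.

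Haeupler, Kaufmann, Ravi and Schaller~\cite{HKRS} made such computations robust against a \emph{$\beta$-strong adversary}, which controls the messages of a freshly chosen $\beta$ fraction of the nodes in each round. They ask for accuracy $\varepsilon$ and \emph{correctness level $\gamma$}, meaning that at most $\gamma n$ nodes may end with a wrong answer. Their first and central theorem says that the tournament, followed by one larger vote, solves the median problem in an optimal number of rounds.

The algorithm is short, but its analysis has three laborious parts. First, the recursion $l_{i+1}=3(l_i+\beta)^2-2(l_i+\beta)^3$ is studied separately near $1/2$, in a range of quadratic decay, and near its floor of order $\beta$. Second, the random process is compared with this recursion, and the relative error of the comparison roughly triples in each iteration. This is the source of the restriction $\varepsilon=\Omega(n^{-0.0019})$. Third, the final vote is analyzed by cases on the size of $\gamma$.

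We replace these parts by one induction. We charge the sampling error $\delta$ of an iteration to the adversary, raising its strength to $b=\beta+\delta$. We then show that after $i$ iterations, a pull returns a value that is too small with probability at most
\begin{equation}\label{eq:p}
    p_i \;=\; 2b+\left(\tfrac12-8b\right)z_i, \qquad\text{where}\qquad z_i=\exp\left(-\tfrac{\alpha}{2}\left(\tfrac32\right)^i\right)
\end{equation}
and $\alpha=\Theta(\varepsilon)$ is the initial margin. This formula is valid from the first iteration to the last, so there are no regimes and no accumulated errors. The final vote is one more application of the lemma that handles an iteration.

\textbf{Paper Organization.} Section~\ref{sec:results} states the results, section~\ref{sec:model} describes the model and the algorithm, and section~\ref{sec:related} discusses earlier work. Section~\ref{sec:median} outlines the median analysis. Sections~\ref{sec:quantile} and~\ref{sec:mean} deduce the quantile and mean theorems from it. The complete proof of the median theorem consists of the two elementary lemmas in Appendix~\ref{app:tools} and the argument in Appendix~\ref{app:median}.

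\section{Results}\label{sec:results}

Throughout, $c<1/2$ is an arbitrary constant, and $\varepsilon,\beta,\gamma\in(0,1)$ may depend on $n$. \emph{With high probability (w.h.p.)} means with probability $1-n^{-\Omega(1)}$. All algorithms send messages of $O(\log n)$ bits. We abbreviate
\[
    R \;=\; \log\frac1\varepsilon+\log\log\frac1\gamma+\frac{\log(1/\gamma)}{\log(1/\beta)} .
\]
Our main result is a new proof of the following theorem. The case $c=0.0019$ is \cite[Theorem~1]{HKRS}.

\begin{restatable}{theorem}{thmmedian}\label{thm:median}
Let $\beta\le\varepsilon/14$ and $\varepsilon=\Omega(n^{-c})$. Against any $\beta$-strong adversary, a gossip algorithm computes an $\varepsilon$-approximate median with correctness level $\gamma$ w.h.p.\ in $O(R)$ rounds.
\end{restatable}

Next we turn to general quantiles. In \cite[Theorem~2]{HKRS} they are reduced to the median in $O(\log\frac1\varepsilon)$ rounds, assuming $\varepsilon\le1/6$, $\beta\le\varepsilon^{2.5}/16$ and $\varepsilon=\Omega((\log n/n)^{1/5})$. The median problem produced by the proof there has accuracy $\varepsilon/8$. Our reduction needs no rounds, so the adversary cannot affect it.

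\begin{restatable}{theorem}{thmquantile}\label{thm:quantile}
Let $\phi\in[0,1]$ and $\varepsilon=\Omega(n^{-c})$. Without communication, the nodes can choose new values such that w.h.p.\ every $\frac\varepsilon7$-approximate median of the new values is an $\varepsilon$-approximate $\phi$-quantile of the inputs. If $\beta\le\varepsilon/60$, then against any $\beta$-strong adversary such a quantile can be computed with correctness level $\gamma$ w.h.p.\ in $O(R)$ rounds.
\end{restatable}

Finally, we treat the mean.

\begin{restatable}{theorem}{thmmean}\label{thm:mean}
Let $\beta\le\varepsilon/30$ and $\varepsilon=\Omega(n^{-c})$, and let all inputs lie in $[0,M]$. Against any $\beta$-strong adversary, a gossip algorithm computes their mean up to an additive error $\varepsilon M$ with correctness level $\gamma$ w.h.p.\ in $O(R)$ rounds.
\end{restatable}

This strengthens \cite[Theorem~3]{HKRS}, which assumes $\beta\le(\varepsilon/100)^{2.5}$ and $\varepsilon=\Omega((\log n)^{6/5}/n^{1/5})$, and has $\log\frac1{\gamma+\beta}$ in place of $\log\log\frac1\gamma$. For example, for constant $\varepsilon$ and $\beta=\gamma=n^{-1/2}$, the number of rounds drops from $O(\log n)$ to $O(\log\log n)$. The new bound matches the lower bounds of \cite[Section~8]{HKRS} in their range of parameters. We neither use nor reprove those lower bounds.

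\section{Model Definition and Algorithm Overview}\label{sec:model}

We use the model of~\cite{HKRS}. Each node $v$ has an input $x_v$ of $O(\log n)$ bits and knows the parameters. In every synchronous round, each node pulls a message from a partner chosen uniformly and independently among all $n$ nodes. At the start of the round, the adversary selects at most $\beta n$ nodes, and it may replace any message pulled from them in that round. It has unlimited computational power and knows the whole past, but it selects these nodes before the partners of the round are drawn. A malformed message is read as some default value.

Let $x_{(1)}\le\dots\le x_{(n)}$ be the sorted inputs. An \emph{$\varepsilon$-approximate $\phi$-quantile} is a value in
\[
    I_{\phi,\varepsilon}=\left[x_{(\lceil(\phi-\varepsilon)n\rceil)},\;x_{(\lfloor(\phi+\varepsilon)n\rfloor)}\right],
\]
where indices are truncated to $\{1,\dots,n\}$. The median is the case $\phi=1/2$. Writing $a^+=\max(a,0)$, we have that
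\begin{equation}\label{eq:count}
    \text{at most $(\phi-\varepsilon)^+n$ inputs lie below $I_{\phi,\varepsilon}$, and at most $(1-\phi-\varepsilon)^+n+1$ lie above it.}
\end{equation}

We assume that $n$ is sufficiently large and that $\frac1{2n}\le\gamma\le\frac14$. The latter loses nothing: all levels below $1/n$ are equivalent, and lowering $\gamma$ to $1/4$ costs only $O(1)$ rounds. As usual, round bounds are understood to be at least constant.

For odd $k$, a \emph{$k$-step} consists of $k$ rounds in which every node pulls $k$ values, while answering all pulls with its current value. At the end of the step, every node replaces its value by the median of the $k$ values it received. Algorithm~\ref{alg} is the tournament of \cite{HMS18,HKRS} with different parameters. It takes a margin $\alpha$ and a starting value $y_v$ for each node.

\begin{algorithm}[H]
    \caption{TOURNAMENT($\alpha$)}\label{alg}
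    \DontPrintSemicolon
    $\delta\gets\min\left(\alpha/60,\ \gamma^{1/3}\right)$\;
    $t\gets\left\lceil\log_{3/2}\left(\frac2\alpha\ln\frac1\delta\right)\right\rceil$\;
    $K\gets$ the smallest odd integer that is at least $72+24\,\frac{\log(1/\gamma)}{\log(1/\beta)}$\;
    Phase 1: starting from the values $y_v$, perform $t$ consecutive $3$-steps\;
    Phase 2: perform one $K$-step and output the resulting value\;
\end{algorithm}

\section{Related Work}\label{sec:related}

The closest work is~\cite{HKRS}, from which we take the model, the problems and the long final vote. We are not aware of another proof of its median theorem. That proof builds on the analysis without an adversary in~\cite{HMS18}. Earlier, Doerr et al.~\cite{DGMSS11} analyzed a median rule against an adversary that changes about $\sqrt n$ nodes per round.

The iteration of $3p^2-2p^3$ in the presence of noise goes back to von Neumann~\cite{vN56}. Without noise, it underlies Goldreich's version~\cite{Gol19} of Valiant's monotone formula for majority~\cite{Val84}, where the analysis also proceeds regime by regime. Our contribution to the median theorem is the single bound~\eqref{eq:p} and its proof by convexity. The marking in Lemma~\ref{lem:step} is a standard stochastic domination argument.

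Both of our reductions rest on known ideas. Turning a quantile into a median by padding with $\pm\infty$ is folklore. Adding uniform noise to make a threshold test linear in the input is dithering~\cite{Rob62}. Chen et al.~\cite{CCSWH19} add noise to bring the median of distributed data close to its mean, in the setting of distributed learning. What we observe is that these two devices can replace the separate quantile and mean protocols of~\cite{HKRS}.

\section{Approximate Median}\label{sec:median}

All three theorems follow from the next statement, which says that the tournament finds any interval that has a margin on both sides. The interval is not known to the nodes. For Theorem~\ref{thm:median}, deterministic starting values suffice.

\begin{proposition}\label{prop:main}
Let $\alpha\le1/2$, $\alpha=\Omega(n^{-c})$ and $\beta\le\alpha/12$. Let $I$ be a fixed interval, and let the starting values $y_v$ be independent random variables with
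\[
    \frac1n\sum_v\pr{y_v\text{ lies below }I}\le\frac12-\alpha
    \qquad\text{and}\qquad
    \frac1n\sum_v\pr{y_v\text{ lies above }I}\le\frac12-\alpha .
\]
Then, against any $\beta$-strong adversary, w.h.p.\ at most $\gamma n$ outputs of Algorithm~\ref{alg} lie outside $I$. The algorithm takes $O\big(\log\frac1\alpha+\log\log\frac1\gamma+\frac{\log(1/\gamma)}{\log(1/\beta)}\big)$ rounds.
\end{proposition}

\textbf{Proof Sketch.} Suppose that a pull returns a value below $I$ with probability at most $p$. After a $3$-step, this probability is w.h.p.\ at most $3p^2-2p^3+b$. In terms of $x=2p$, this is at most the map $x\mapsto x^{3/2}+2b$.

Without the term $2b$, the orbit of $z_0$ under this map is the sequence $z_i$ in~\eqref{eq:p}. To pay for that term, we mix in the constant $1/4$ with weight $16b$, which gives $2p_i=16b\cdot\frac14+(1-16b)z_i$. The convex function $x^{3/2}$ sends $1/4$ to $1/8$, so every iteration gains $16b/8=2b$, exactly the amount needed. After $t$ iterations we have $p_t=O(b)$, and the $K$-step reduces the error probability to $\gamma^2$. Appendix~\ref{app:median} gives the full proof.

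\thmmedian*

\begin{proof}
If $\varepsilon\ge1/2$, every node can output its own input. Otherwise apply Proposition~\ref{prop:main} with $y_v=x_v$, $I=I_{1/2,\varepsilon}$ and $\alpha=6\varepsilon/7$. We have $\beta\le\alpha/12$, and by~\eqref{eq:count} at most $(\frac12-\varepsilon)n+1\le(\frac12-\alpha)n$ inputs lie on each side of $I$.
\end{proof}

\section{Shifting Quantiles}\label{sec:quantile}

To move a quantile to the middle, we replace about half of the inputs by two new symbols $-\infty$ and $+\infty$, in suitable proportions.

\thmquantile*

\begin{proof}
Let $I=I_{\phi,\varepsilon}$, and let $\phi'$ be the point of $[\frac\varepsilon2,1-\frac\varepsilon2]$ nearest to $\phi$. Since $|\phi-\phi'|\le\varepsilon/2$, \eqref{eq:count} shows that at most $(\phi'-\frac\varepsilon2)n$ inputs lie below $I$ and at most $(1-\phi'-\frac\varepsilon2)n+1$ lie above it. Each node independently sets $y_v$ to $-\infty$, $x_v$ or $+\infty$ with probabilities $\frac{1-\phi'}2$, $\frac12$ and $\frac{\phi'}2$, respectively. The expected fractions of new values below and above $I$ are then at most
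\[
    \frac{1-\phi'}2+\frac{\phi'-\varepsilon/2}2=\frac12-\frac\varepsilon4
    \qquad\text{and}\qquad
    \frac{\phi'}2+\frac{1-\phi'-\varepsilon/2+1/n}2=\frac12-\frac\varepsilon4+\frac1{2n}.
\]
Both are at most $\frac12-\frac\varepsilon5$. By Lemma~\ref{lem:cheb} with $\lambda=\varepsilon/30$, w.h.p.\ at most $(\frac12-\frac\varepsilon6)n$ new values lie on each side of $I$, which gives the first claim. The second claim is Proposition~\ref{prop:main} with $\alpha=\varepsilon/5$.
\end{proof}

\section{Approximate Mean}\label{sec:mean}

Adding uniform noise to each input makes the average distribution function linear on $(0,M]$, with value $1/2$ at the mean.

\thmmean*

\begin{proof}
Let $\mu$ be the mean and let $I=[\mu-\varepsilon M,\mu+\varepsilon M]$. Each node draws $w_v$ uniformly from $[-M,M]$ and clips $x_v+w_v$ to $[0,M]$, obtaining $\tilde x_v$. Its starting value $y_v$ is a multiple of $M/n$ nearest to $\tilde x_v$, which it can transmit as an integer in $\{0,\dots,n\}$. For $0<\theta\le M$ we have $|\theta-x_v|\le M$, and so
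\[
    \frac1n\sum_v\pr{\tilde x_v<\theta}=\frac1n\sum_v\left(\frac12+\frac{\theta-x_v}{2M}\right)=\frac12+\frac{\theta-\mu}{2M}.
\]
Rounding moves a value by at most $M/(2n)\le\varepsilon M/5$. Hence $y_v$ lies below $I$ only if $\tilde x_v<\theta$ for $\theta=\mu-\frac45\varepsilon M$. This is impossible if $\theta\le0$, and otherwise it has average probability $\frac12-\frac25\varepsilon$. The upper side is symmetric, so Proposition~\ref{prop:main} applies with $\alpha=2\varepsilon/5$.
\end{proof}

This round bound is never worse than that of \cite[Theorem~3]{HKRS}. Indeed, for $m=\max(\beta,\gamma)$ and logarithms to base $2$,
\[
    \log\log\frac1\gamma=\log\log\frac1m+\log\frac{\log(1/\gamma)}{\log(1/m)}
    \le\log\frac1m+\frac{\log(1/\gamma)}{\log(1/m)}
    \le\log\frac1{\gamma+\beta}+\frac{\log(1/\gamma)}{\log(1/\beta)}+2 .
\]

\appendix

\section{Tools and Bounds}\label{app:tools}

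We need one concentration bound and two estimates for a majority vote.

\begin{lemma}\label{lem:cheb}
Let $X$ be a sum of independent indicator variables with $\ex{X}\le qn$. Then $\pr{X>(q+\lambda)n}\le q/(\lambda^2n)$ for all $\lambda>0$.
\end{lemma}
\begin{proof}
Apply Chebyshev's inequality, using $\mathrm{Var}[X]\le\ex{X}\le qn$.
\end{proof}

For odd $k$, let $F_k(p)=\pr{\mathrm{Bin}(k,p)>k/2}$. This function is increasing in $p$.

\begin{lemma}\label{lem:maj}
For $p\in[0,1]$ we have $2F_3(p)\le(2p)^{3/2}$ and $F_k(p)\le(4p)^{k/2}$.
\end{lemma}
\begin{proof}
With $s=\sqrt{2p}$ and $F_3(p)=3p^2-2p^3$, we get $s^3-2F_3(p)=\frac12s^3(1-s)^2(2+s)\ge0$. The second bound is a union bound over the at most $2^k$ sets of $\frac{k+1}2$ trials.
\end{proof}

\section{Approximate Median}\label{app:median}

In this section we prove Proposition~\ref{prop:main}. Put $b=\beta+\delta$, so that $b\le\frac\alpha{12}+\frac\alpha{60}=\frac\alpha{10}\le\frac1{20}$. Recall from~\eqref{eq:p} that
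\[
    p_i=2b+\left(\tfrac12-8b\right)z_i,\qquad z_i=\exp\left(-\tfrac\alpha2\left(\tfrac32\right)^i\right).
\]
Thus $0\le p_i\le\frac12$ and $z_{i+1}=z_i^{3/2}$, and $z_t\le\delta$ by the choice of $t$. We first record three properties of this sequence.

\begin{lemma}\label{lem:seq}
We have \emph{(a)} $\frac12-\alpha+b\le p_0$, \emph{(b)} $F_3(p_i)+b\le p_{i+1}$ for all $i\ge0$, and \emph{(c)} $F_K(p_t)\le\gamma^2$.
\end{lemma}
\begin{proof}
(a) Since $z_0\ge1-\frac\alpha2$ and $7b\le\frac34\alpha$, we have $p_0\ge\frac12-6b-\frac\alpha4\ge\frac12-\alpha+b$.

(b) By Lemma~\ref{lem:maj} and the convexity of $x\mapsto x^{3/2}$,
\[
    2F_3(p_i)\le\left(16b\cdot\tfrac14+(1-16b)z_i\right)^{3/2}\le16b\cdot\tfrac18+(1-16b)z_{i+1}=2p_{i+1}-2b .
\]

(c) We have $4p_t\le8b+2\delta\le10b$. As $10b\le\frac12$ and $10b\le20\max(\beta,\delta)$, it follows that $(4p_t)^6\le2^{-5}\cdot20\max(\beta,\delta)\le\max(\beta,\gamma^{1/3})$. By Lemma~\ref{lem:maj} and the choice of $K$,
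\[
    F_K(p_t)\le(4p_t)^{K/2}\le\max\left(\beta^{K/12},\gamma^{K/36}\right)\le\gamma^2. \qedhere
\]
\end{proof}

Call a node \emph{low} if its current value lies below $I$. The next lemma covers the steps of both phases. The adversary may adapt between the rounds of a step, so the new values need not be independent. We therefore count marks that are.

\begin{lemma}\label{lem:step}
Let $p\in[0,1]$ and $\lambda>0$. Condition on any history in which at most $(p-\beta)n$ nodes are low at the start of a $k$-step. Then more than $(F_k(p)+\lambda)n$ nodes are low after the step with probability at most $F_k(p)/(\lambda^2n)$.
\end{lemma}
\begin{proof}
In each of the $k$ rounds, once the adversary has selected its nodes, at most $pn$ nodes are low or selected. Extend them by a fixed rule to a set of exactly $\lfloor pn\rfloor$ nodes, and \emph{mark} the pulls of this round that land in the set. Given everything that happened before, the $n$ pulls of the round are marked independently, each with probability $\lfloor pn\rfloor/n$. This law does not depend on the past, so all $kn$ marks are independent.

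An unmarked pull does not return a value below $I$. Hence a node is low after the step only if more than half of its $k$ pulls are marked. These $n$ events are independent and each has probability at most $F_k(p)$, so Lemma~\ref{lem:cheb} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\mathcal E_i$ be the event that at most $(p_i-\beta)n$ nodes are low after $i$ steps of Phase~1. By Lemma~\ref{lem:seq}(a) and (b),
\[
    \tfrac12-\alpha+\delta\le p_0-\beta\qquad\text{and}\qquad F_3(p_i)+\delta\le p_{i+1}-\beta .
\]
Take $\lambda=\delta$. By Lemma~\ref{lem:cheb}, $\mathcal E_0$ fails with probability at most $1/(\delta^2n)$. By Lemma~\ref{lem:step}, the same bound holds for $\mathcal E_{i+1}$ given $\mathcal E_i$.

Given $\mathcal E_t$, apply Lemma~\ref{lem:step} to Phase~2 with $\lambda=\gamma/4$. By Lemma~\ref{lem:seq}(c), except with probability $16/n$, at most $(\gamma^2+\gamma/4)n\le\gamma n/2$ outputs lie below $I$. By symmetry, the same holds above $I$. So at most $\gamma n$ outputs lie outside $I$, except with probability
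\[
    \frac{2(t+1)}{\delta^2n}+\frac{32}n .
\]

The definitions of $\delta$ and $t$ give $t=O(\log\frac1\alpha+\log\log\frac1\gamma)$, so the number $3t+K$ of rounds is as claimed. Finally, $\alpha=\Omega(n^{-c})$ and $\gamma\ge\frac1{2n}$ give $t=O(\log n)$ and $\delta^2n=\Omega(\min(n^{1-2c},n^{1/3}))$. The failure probability is therefore $n^{-\Omega(1)}$.
\end{proof}

\end{document}
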